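\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Recovery of a matrix quadratic pencil with unknown leading coefficient:\\
solvability, uniqueness, and the failure of Krein's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

{\bf Abstract.} We study the self-adjoint $m\times m$ pencil $Y''+(\rho^2R+\rho W')Y=0$, in which both
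coefficients are unknown. For $m=1$, by theorems of Krein and of Eckhardt and Kostenko, the Weyl function
determines the coefficients without any smoothness assumptions. We show that this is false for every $m\ge2$,
even when $W=0$. Uniqueness does hold if $R$, $R^{-1}$ and $W$ have bounded variation, with no restriction
on the multiplicities or crossings of the eigenvalues of $R$. For $m\ge3$ this condition is sharp: uniqueness fails
for bounded, uniformly positive densities with $\|R'(x)\|\le C/x$. We also give necessary and sufficient
conditions for solvability of the inverse problem.

\vspace{0.8cm}

{\large\bf 1. Introduction}

\medskip

This paper concerns the pencil $L=L(R,W)$ given by the equation
\begin{equation}\label{eqv}
Y''+(\rho^2R+\rho W')Y=0,\qquad x\ge0 .
\end{equation}
Here $Y$ takes values in $\mathbb C^m$, $\rho$ is the spectral parameter, and $R$, $W$ are $m\times m$ matrices.
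When $W=0$, we call $L$ a {\it string} with mass distribution $R$.

Inverse problems for quadratic pencils have mostly been studied for the equation
$Y''+(\rho^2I+2i\rho Q_1+Q_0)Y=0$, whose leading coefficient is the identity. For $m=1$, see \cite{GG81,HP12,BG21}.
For matrices, Bondarenko proved uniqueness \cite{B13} and gave a reconstruction procedure \cite{B15};
the half-line is treated in \cite{BF13}. In these works all waves travel at the same known speed.
If the leading coefficient is also unknown, one must give up $Q_0$, since for $m=1$
a Liouville transformation trades one for the other. This leads to \eqref{eqv}, with $W'=2iQ_1$.

For $m=1$ the inverse theory of \eqref{eqv} is complete. Krein's theorem identifies strings with their Weyl
functions (see \cite{KK74,DM76}), and Eckhardt and Kostenko \cite{EK16} extended it to arbitrary $W$.
Both results rest on the ordering theorem of de Branges \cite{dB68}, which does not extend to matrices.
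A matrix canonical system is far from being determined by its Weyl function \cite{AD12}: for instance,
the summands of a direct sum can be reparametrized independently. Non-uniqueness is also known for
two-velocity systems with additional unknown lower-order terms \cite{BBI97}.
Equation \eqref{eqv} has neither freedom. All its components share the variable $x$, and it contains exactly as
many unknown functions as the data. It is therefore the natural setting for a matrix version of Krein's theorem.
As far as we know, it has not been decided whether that version is true.

We impose the conditions of \cite{EK16} in matrix form:
\begin{enumerate}
\item[(I)] $R$ is a locally finite measure on $[0,\infty)$ whose values are nonnegative Hermitian matrices;
\item[(II)] $W=W^\dagger$, and $W\in L_2(0,T)$ for every $T<\infty$.
\end{enumerate}
With the quasi-derivative $Y^{[1]}=\rho^{-1}Y'+WY$, equation \eqref{eqv} is understood as the system
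\begin{equation}\label{sys}
Y'=\rho\,(Y^{[1]}-WY),\qquad dY^{[1]}=\rho\,(WY^{[1]}-W^2Y)\,dx-\rho\,R(dx)Y .
\end{equation}
The function $Y$ is locally absolutely continuous, and $Y^{[1]}$ is left-continuous and locally of bounded variation.
The value $Y^{[1]}(0)$ is taken before a possible atom of $R$ at zero.

For nonreal $\rho$ there is exactly one matrix solution $\Phi(x,\rho)$ with $\Phi(0,\rho)=I$ and
$\Phi'\in L_2(0,\infty)$ (Lemma~\ref{lem:weyl}). This is the {\it Weyl solution}, and
$M(\rho):=\Phi^{[1]}(0,\rho)$ is the {\it Weyl matrix}. In the normalization of \cite{B15}, the Weyl matrix is $(\rho M)^{-1}$.

\medskip

{\bf Inverse Problem 1.} Find $R$ and $W$ from the Weyl matrix $M(\rho)$.

\medskip

A {\it Herglotz function} is an analytic matrix function on $\mathbb C\setminus\mathbb R$ with
$M(\bar\rho)=M(\rho)^\dagger$ and $\im M(\rho)\ge0$ for $\im\rho>0$. The existence half of the scalar theory survives unchanged.

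\begin{thm}\label{thm:exist}
A function $M$ is the Weyl matrix of a pencil satisfying (I), (II) if and only if it is a Herglotz function and
$\tau M(i\tau)\to0$ as $\tau\to+0$. If, in addition, $M$ is odd, the pencil can be chosen to be a string.
\end{thm}

Uniqueness survives for coefficients of bounded variation.

\begin{thm}\label{thm:uniq}
Let $0<T\le\infty$. Suppose that on $[0,T)$ the measures $R$, $\tilde R$ have densities, and that
$R$, $R^{-1}$, $W$, $\tilde R$, $\tilde R^{-1}$, $\tilde W$ have bounded variation on compact subsets of $[0,T)$.
If $M=\tilde M$, then $R=\tilde R$ and $W=\tilde W$ a.e.\ on $(0,T)$.
\end{thm}

The values $R(x)$ need not commute, and their eigenvalues may cross in an arbitrary way.
The theorem also covers finite intervals (Remark~\ref{rem:finite}).
Our main results are the next two theorems, which show that in general uniqueness is lost.

\begin{thm}\label{thm:masses}
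There are vectors $u,v\in\mathbb R^2$ such that the string
\begin{equation}\label{Rmass}
R=\sum_{k\in\ZZ}2^k\left(uu^{T}\de_{2^k}+vv^{T}\de_{3\cdot2^{k-1}}\right)
\end{equation}
is not diagonal, while its Weyl matrix is diagonal. Thus $R$ and $\tilde R=DRD$, where $D=\diag(1,-1)$, are different
strings with the same Weyl matrix. Consequently, the solution of Inverse Problem~1 is in general not unique for any $m\ge2$.
\end{thm}

\begin{thm}\label{thm:dens}
Let $m\ge3$ and $\beta\ge0$. There are two different strings with the same Weyl matrix whose densities are real-analytic on
$(0,\infty)$ and satisfy
$$
C^{-1}x^\beta I\le R(x)\le Cx^\beta I,\qquad \|R^{(k)}(x)\|\le C_kx^{\beta-k},\quad k\ge1 .
$$
For $m\ge4$ the densities can be chosen real.
\end{thm}

For $\beta=0$, this says that a bounded, uniformly positive density in the wave equation
$R(x)u_{tt}=u_{xx}$ need not be determined by measurements at $x=0$ over all times. It also shows that bounded
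variation in Theorem~\ref{thm:uniq} cannot be relaxed to $\|R'\|\le C/x$.
For $\beta>k$ the densities belong to $C^k[0,\infty)$, so invertibility of $R$ cannot be dropped even at one point.
We do not know whether examples with a positive density exist for $m=2$.

In {\it Section 2} we construct the Weyl matrix and prove its continuous dependence on the coefficients.
{\it Section 3} proves Theorem~\ref{thm:exist} by the classical scheme of Stieltjes and Krein: a finite continued fraction
followed by compactness. In {\it Section 4} we prove Theorem~\ref{thm:uniq}. We use the matrix $\mathcal P$
of the method of spectral mappings \cite{Yur02,B15}, together with the combination of causality and Plancherel's identity
known from scalar layer stripping \cite{SWG96}. The new point is an estimate for the {\it primitives} of the coefficients,
which does not require the wave speeds to be separated.
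{\it Sections 5} and {\it 6} contain the counterexamples. In both, we couple two self-similar strings, one of them very light.
Self-similarity reduces the vanishing of the off-diagonal block of $M$ to finitely many equations, which we solve by a degree argument.

\medskip

{\bf Notation.} The symbol $\dagger$ stands for the conjugate transpose, and $\de_x$ for the unit mass at $x$.
Objects that belong to a second pencil $\tilde L$ carry a tilde. A measure and its density are denoted by the same letter.
We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, and $\|\cdot\|$ for the operator norm.

\bigskip

{\large\bf 2. Properties of the Weyl matrix}

\medskip

For a vector solution and nonreal $\rho$, put $J(x)=\im(Y^\dagger Y^{[1]})(x)/\im\rho$. By \eqref{sys},
\begin{equation}\label{lagr}
J(x)-J(x')=E(x,x'):=|\rho|^{-2}\int_x^{x'}|Y'|^2\,ds+\int_{[x,x')}Y^\dagger R(ds)Y,\qquad x<x'.
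\end{equation}

\begin{lem}\label{lem:weyl}
The Weyl solution exists, is unique, and is invertible for every $x$. For each $x$, the matrix
$M(x,\rho):=\Phi^{[1]}(x,\rho)\Phi(x,\rho)^{-1}$ is a Herglotz function of $\rho$. Moreover,
\begin{equation}\label{imM}
\frac{\im M(\rho)}{\im\rho}=|\rho|^{-2}\int_0^\infty\Phi'^\dagger\Phi'\,dx+\int_{[0,\infty)}\Phi^\dagger R(dx)\Phi .
\end{equation}
\end{lem}

\begin{proof}
Let $Y'\in L_2(0,\infty)$. Then $|Y|=O(\sqrt x)$, so $\im(Y^\dagger Y^{[1]})=\im(Y^\dagger Y'/\rho)$ tends to zero along
some sequence $x\to\infty$. Hence $J(x)=E(x,\infty)$. If $Y(x_0)=0$, then $E(x_0,\infty)=0$, and so $Y\equiv0$.
This proves uniqueness, invertibility and \eqref{imM}.

For any solution, \eqref{sys} bounds $\sup|Y|$, the integral of $|Y^{[1]}|$ and the variation of $Y^{[1]}$ on $[0,1)$ by
$C(|Y(0)|+E(0,1)^{1/2})$. Thus $|Y^{[1]}(0)|$ has the same bound. If $J(1)\ge0$, then
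$E(0,1)\le|Y(0)||Y^{[1]}(0)|/|\im\rho|$, and we obtain
\begin{equation}\label{apri}
|Y^{[1]}(0)|\le C|Y(0)| .
\end{equation}
The constant is locally bounded in nonreal $\rho$ and depends only on a bound for $\tr(R+W^2)[0,1)$.

Estimate \eqref{apri} applies to the $m$-dimensional space of solutions that vanish at a point $T\ge1$.
So there is a solution $\Phi_T$ with $\Phi_T(0)=I$, $\Phi_T(T)=0$. The matrices $\Phi_T^{[1]}(0,\rho)$ are Herglotz functions,
locally bounded uniformly in $T$. By \eqref{lagr}, the norms of $\Phi_T'$ in $L_2(0,T)$ are bounded.
A limit along a sequence $T\to\infty$ is the Weyl solution, and $M$ is a Herglotz function.
Finally, $M(x,\rho)$ is the Weyl matrix of the pencil restricted to $[x,\infty)$.
\end{proof}

We write $L_n\to L$ if $W_n\to W$ weakly in every $L_2(0,T)$ and $R_n+W_n^2\to R+W^2$ vaguely as measures on $[0,\infty)$.

\begin{lem}\label{lem:cont}
If $\tr(R_n+W_n^2)[0,T]$ is bounded in $n$ for each $T$, then $\{L_n\}$ has a convergent subsequence.
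If $L_n\to L$, then $M_n(\rho)\to M(\rho)$, and $\Phi_n\to\Phi$ locally uniformly in $x$.
\end{lem}

\begin{proof}
The first claim is weak compactness. The limit satisfies $R\ge0$ by weak lower semicontinuity of $W\mapsto W^2$.

By \eqref{apri}, $M_n(\rho)$ is bounded. Hence, on finite intervals, $\Phi_n$ is bounded in $W_2^1$ and $\Phi_n^{[1]}$ has
uniformly bounded variation. Along a subsequence, $\Phi_n$ converges locally uniformly and $\Phi_n^{[1]}$ converges boundedly a.e.
We may therefore pass to the limit in the integrated form of \eqref{sys}. By \eqref{imM}, the derivative of the limit
belongs to $L_2(0,\infty)$. So every such limit is the Weyl solution of $L$.
\end{proof}

For strings we put $\rho=i\sqrt\la$, $\la>0$, so that the equation becomes $Y''=\la RY$. We write $\Psi(x,\la)=\Phi(x,\rho)$ and
$$
N(\la)=-\rho M(\rho)=-\Psi'(0,\la).
$$
The matrix $N(\la)$ is Hermitian, and $N$ determines $M$.

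\begin{lem}\label{lem:string}
(i) Let $R\ge rI$, where $r\ge0$ is a scalar measure with Weyl solution $\psi_r$. Then $\|\Psi(x,\la)\|\le\psi_r(x,\la)$.
In particular, $\|\Psi\|\le1$.

(ii) Split $R$, $\Psi$, $N$ into $2\times2$ blocks, and let $\psi$ be the Weyl solution of the string $R_{11}$. Then
\begin{equation}\label{N12}
N_{12}(\la)=\la\int\psi(x,\la)^\dagger R_{12}(dx)\Psi_{22}(x,\la),
\end{equation}
provided that the integral converges absolutely.

(iii) If $N_{12}\equiv0$, then the string $DRD$, where $D=\diag(I,-I)$, has the same Weyl matrix as $R$.
\end{lem}

\begin{proof}
(i) Let $Y=\Psi a$, $|a|=1$. Then $|Y|''\ge\la r|Y|$ in the sense of distributions. Hence the positive part of $|Y|-\psi_r$ is convex.
It vanishes at zero and is $O(\sqrt x)$, so it vanishes identically.

(ii) The derivative of $\psi^\dagger\Psi_{12}'-\psi'^\dagger\Psi_{12}$ is $\la\psi^\dagger R_{12}\Psi_{22}$. This function equals
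$-N_{12}$ at zero and tends to zero along a sequence $x\to\infty$.

(iii) The Weyl solution of $DRD$ is $D\Psi D$, and $DND=N$.
\end{proof}

\bigskip

{\large\bf 3. Solvability of the inverse problem}

\medskip

\begin{lem}\label{lem:rat}
Every rational Herglotz function $M$ that is regular at zero is the Weyl matrix of a pencil. If $M$ is odd, one can take $W=0$.
\end{lem}

\begin{proof}
Write $M=\alpha\rho+\gamma+n_0(\rho)$, where $\gamma=\gamma^\dagger$, $n_0=\sum_j\alpha_j/(t_j-\rho)$, the $t_j\ne0$ are distinct real numbers, and $\alpha,\alpha_j\ge0$.
We use induction on $d=\sum\operatorname{rank}\alpha_j$. If $d=0$, take $R=\alpha\de_0$ and $W\equiv\gamma$.

Let $d>0$. Put $A=\sum\alpha_j$, $x_1=1/\|A\|$ and $n_1=n_0(I+x_1\rho n_0)^{-1}$. The function $n_1$ is rational, is regular at zero,
and vanishes on $\ker A$. On the range of $A$,
$$
-n_1^{-1}=-n_0^{-1}-x_1\rho,\qquad -n_0^{-1}=\rho A^{-1}+O(1),\quad\rho\to\infty .
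$$
The matrix $A^{-1}-x_1I$ is nonnegative and singular. So $-n_1^{-1}$ is a Herglotz function of McMillan degree less than $d$.
Inversion preserves the McMillan degree, so the same is true of $n_1$. By induction, $\gamma+n_1$ is the Weyl matrix of some pencil.

Shift this pencil to $[x_1,\infty)$, and put $R=\alpha\de_0$, $W=\gamma$ on $[0,x_1)$. The solution with initial data $(I,M)$
equals $I+x\rho n_0$ on $[0,x_1]$, and it satisfies $Y^{[1]}(x_1)=(\gamma+n_1)Y(x_1)$. Hence it is the Weyl solution.
If $M$ is odd, then $\gamma=0$ and $n_1$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $M$ be a Weyl matrix. It is a Herglotz function, so $\rho M(\rho)$ has a limit $-\alpha_0$ as $\rho=i\tau\to0$.
System \eqref{sys}, written for $(\Phi,\rho\Phi^{[1]})$, shows that $\Phi\to I-x\alpha_0$ locally uniformly.
By \eqref{imM}, $\Phi'$ stays bounded in $L_2(0,\infty)$. Hence $\alpha_0=0$.

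Conversely, let $M$ satisfy the stated conditions. Discretizing the measure in the Herglotz representation, we obtain
rational Herglotz functions $M_n\to M$ that are regular at zero, and odd if $M$ is odd. Let $L_n$ be the pencils given by Lemma~\ref{lem:rat}.

Fix $T$, and choose $\rho=i\tau$ with $\tau\tr\im M(i\tau)<1/(16T)$. For large $n$, \eqref{imM} gives
$$
\int_0^\infty|\Phi_n'|^2\,dx+\tau^2\tr\int\Phi_n^\dagger R_n(dx)\Phi_n<\frac1{16T}.
$$
Therefore $|\Phi_n-I|\le1/4$ on $[0,T]$, and $\tr R_n[0,T]$ is bounded. By \eqref{sys},
$$
W_n\Phi_n=M_n-\rho^{-1}\Phi_n'+\int_0^xW_n\Phi_n'\,ds-\rho\int_{[0,x)}R_n(ds)\Phi_n .
$$
Taking norms in $L_2(0,T)$, we get $\frac34\|W_n\|_{L_2}\le C+\frac14\|W_n\|_{L_2}$.
By Lemma~\ref{lem:cont}, a subsequence of $\{L_n\}$ converges to a pencil with Weyl matrix $M$. If all $W_n=0$, then $W=0$.
\end{proof}

\bigskip

{\large\bf 4. Uniqueness for coefficients of bounded variation}

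\medskip

We begin with two Plancherel-type relations. The first is the classical Parseval equality for multiplicative integrals.

\begin{lem}\label{lem:planch}
Let $\cZ(x)$ be a Hermitian matrix function of bounded variation on $[0,\ell]$, and let $U(x,y)=U(x,y,\rho)$ solve
$\partial_xU=i\rho\cZ U$, $U(y,y)=I$. For $g\in L_2(0,\ell)$ put
$$
\mathcal Fg(\rho)=\int_0^\ell U(\ell,y,\rho)\cZ(y)g(y)\,dy .
$$

(i) If $\cZ\ge0$ on $[0,\ell]$, or $\cZ\le0$ on $[0,\ell]$, then $\|\mathcal Fg\|^2_{L_2(\mathbb R)}=2\pi\bigl|\int_0^\ell g^\dagger\cZ g\,dy\bigr|$.

(ii) In all cases, $\|\mathcal Fg\|^2_{L_2(\mathbb R)}\le2\pi\,(2\sup\|\cZ\|+\Var\cZ)\,\|g\|^2_{L_2(0,\ell)}$.
\end{lem}

\begin{proof}
For real $\rho$ the matrices $U$ are unitary.

(ii) By mollification and Fatou's lemma, we may assume that $\cZ$ is smooth. For $\varphi\in C_0^\infty(\mathbb R)$, put
$f(y,t)=\int e^{i\rho t}U(y,\ell,\rho)\varphi(\rho)\,d\rho$. Then $f_y=\cZ f_t$, $\int|f(y,t)|^2dt=2\pi\|\varphi\|^2_{L_2}$, and
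$$
\int\varphi^\dagger\,\mathcal Fg\,d\rho=\int_0^\ell\bigl(\cZ(y)f(y,0)\bigr)^\dagger g(y)\,dy .
$$
It remains to integrate over $y\in(0,\ell)$ the identity
$$
|\cZ(y)f(y,0)|^2=\frac d{dy}\int_{-\infty}^0f^\dagger\cZ f\,dt-\int_{-\infty}^0f^\dagger\cZ'f\,dt .
$$

(i) Let $\cZ\ge0$; the other case follows by changing the sign of $\rho$. If $g$ equals a constant vector $\xi$ on $(0,a)$ and vanishes elsewhere, then
$\mathcal Fg=(i\rho)^{-1}U(\ell,0)(I-U(0,a))\xi$. For $a\le a'$ and real $\rho$,
$$
(I-U(0,a'))^\dagger(I-U(0,a))=(I-U(a',0))+(I-U(0,a))-(I-U(a',a)).
$$
The function $U(x,y,\rho)$ is bounded in the upper half-plane if $x\ge y$, and in the lower one if $x\le y$.
By the residue theorem, $\mathrm{p.v.}\int\rho^{-2}(I-U(x,y))\,d\rho$ equals $\pi$ times the integral of $\cZ$ over the interval between $x$ and $y$.
The three terms therefore contribute $2\pi\int_0^a\cZ$. This proves (i) for step functions, and by (ii) it holds for all $g$.
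\end{proof}

Let $L$, $\tilde L$ satisfy the assumptions of Theorem~\ref{thm:uniq}. If their coefficients agree on $(0,x_0)$, then
$M(x_0,\rho)=\tilde M(x_0,\rho)$, and we can move the origin to $x_0$. So it suffices to prove that the coefficients agree on some interval $(0,\ell)$.

We take right-continuous versions of the coefficients and fix $\ell_1<T$. In this section, $C$ and $c$ are positive constants
that depend only on the two pencils on $[0,\ell_1]$. For the column $\mathbf Y=(Y;Y^{[1]})$, system \eqref{sys} reads
$\mathbf Y'=\rho\cB\mathbf Y$. With $Z=R^{1/2}$, which also has bounded variation, we have
$$
\cB=\begin{pmatrix}-W&I\\-W^2-R&W\end{pmatrix}=iS\Lambda S^{-1},\qquad
S=\begin{pmatrix}I&I\\W+iZ&W-iZ\end{pmatrix},\qquad\Lambda=\diag(Z,-Z).
$$
Blocks are indexed by $+$ and $-$. The rows of $S^{-1}$ are $\pm(2iZ)^{-1}(-W\pm iZ,\ I)$.

Given a small $\eps>0$, choose $\ell_0\le\ell_1$ so that the variations of $S^{\pm1}$ and $\tilde S^{\pm1}$ over $(0,\ell_0]$ are at most $\eps$.
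Then take $\ell\le\ell_0/2$.

Write $S^{-1}(\Phi;\Phi^{[1]})=(y_+;y_-)$. For $\im\rho>0$, the matrix $y_+$ is invertible, and
$$
r(x,\rho):=y_-y_+^{-1}=2i\,(M(x,\rho)-W+iZ)^{-1}Z-I .
$$
Since $\im M(x,\rho)\ge0$, the function $r$ is analytic in $\rho$ and $\|r\|\le C$.

\begin{lem}\label{lem:refl}
If $\im\rho\ge1/\ell$, then $\|r(\ell,\rho)\|\le C\de$, where $\de:=\eps+e^{-c\ell_0/\ell}$. The same holds for $\tilde r$.
\end{lem}

\begin{proof}
Multiply $y_\pm$ on the right by a constant vector. The column $y=(y_+;y_-)$ satisfies
$dy=i\rho\Lambda y\,dx+d(S^{-1})\,Sy$ and $|y|\le C|y_+|$. Over a distance $s$, the forward propagator of $y_+'=i\rho Zy_+$ and the backward propagator of
$y_-'=-i\rho Zy_-$ have norms at most $e^{-cs/\ell}$.

Duhamel's formula for $y_+$ on $[\ell,\ell_0]$ gives $\sup|y_+|\le|y_+(\ell)|+C\eps\sup|y_+|$. Thus $\sup|y_+|\le2|y_+(\ell)|$.
Duhamel's formula for $y_-$, started at $\ell_0$, now gives $|y_-(\ell)|\le C\de\,|y_+(\ell)|$.
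\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
1. Let $\mathcal P(x,\rho)$ solve $\mathcal P'=\rho(\cB\mathcal P-\mathcal P\tilde\cB)$, $\mathcal P(0)=I$. Since $M=\tilde M$,
it maps $(\tilde\Phi;\tilde\Phi^{[1]})$ to $(\Phi;\Phi^{[1]})$. Define $G$ and $X$ by
$$
G(x)=\int_0^x(\cB-\tilde\cB)\,ds,\qquad \mathcal P=I+\rho G+\rho^2X .
$$
Then $X'=\rho(\cB X-X\tilde\cB)+\cB G-G\tilde\cB$ and $X(0)=0$.

On $2m\times2m$ matrices, consider the operators $\mathcal SX=S^{-1}X\tilde S$ and $\cZ X=\Lambda X-X\tilde\Lambda$.
The operator $\cZ$ is Hermitian and preserves each of the four blocks. It is at least $c$ on the block $+-$ and at most $-c$ on the block $-+$.
Put $\hat X=\mathcal SX$ and $\hat G=\mathcal SG$. As $X$ is continuous,
$d\hat X=i\cZ(\rho\hat X+\hat G)\,dx+d\mathcal S\,X$. With $U$ as in Lemma~\ref{lem:planch}, this means
\begin{equation}\label{duh}
\hat X(x)=X^0(x)+\int_{(0,x]}U(x,y)\,d\mathcal S(y)\,\mathcal S(y)^{-1}\hat X(y),\qquad
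X^0(x)=i\int_0^xU(x,y)\cZ\hat G\,dy .
\end{equation}

2. Let $\|\cdot\|_*$ be the $L_2$-norm on the line $\im\rho=1/\ell$, and let $\mathcal G=\|\hat G\|_{L_2(0,\ell)}$.
For $x\le\ell$, the function $X^0(x,\cdot)$ is entire of exponential type at most $C\ell$.
By Lemma~\ref{lem:planch}(ii) and the Paley--Wiener theorem, $\|X^0(x)\|_*\le C\mathcal G$.
On the same line $\|U\|\le C$. For small $\eps$, the Neumann series for \eqref{duh} converges and yields
\begin{equation}\label{upper}
\|\hat X(\ell)\|_*\le C\mathcal G,\qquad \|\hat X(\ell)-X^0(\ell)\|_*\le C\eps\,\mathcal G .
\end{equation}

3. From now on $x=\ell$. The mapping property of $\mathcal P$ gives $(-r,\ I)\,(\mathcal S\mathcal P)\,(I;\tilde r)=0$. Hence
$$
(-r,\ I)\,\hat X\,(I;\tilde r)=-(-r,\ I)\,\bigl(\rho^{-2}S^{-1}\tilde S+\rho^{-1}\hat G\bigr)\,(I;\tilde r).
$$
The right-hand side belongs to the Hardy space $H^2$ of the half-plane $\im\rho>1/\ell$.
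By \eqref{upper} and Lemma~\ref{lem:refl}, the left-hand side differs from $X^0_{-+}$ by at most $C\de\mathcal G$ in the norm $\|\cdot\|_*$.

On the other hand, $\cZ$ is negative on the block $-+$, so $X^0_{-+}$ is bounded in the lower half-plane. Consequently,
$X^0_{-+}=\int_{-C\ell}^0e^{i\rho t}f(t)\,dt$ with $f\in L_2$. Such a function is orthogonal to $H^2$, and its norm $\|\cdot\|_*$ is at least
its norm in $L_2(\mathbb R)$. By Lemma~\ref{lem:planch}(i),
$$
c\,\|\hat G_{-+}\|_{L_2(0,\ell)}\le\|X^0_{-+}\|_*\le C\de\mathcal G .
$$
The same argument on the line $\im\rho=-1/\ell$, with the indices $+$ and $-$ interchanged, gives
$\|\hat G_{+-}\|_{L_2(0,\ell)}\le C\de\mathcal G$.

4. These two blocks control all of $\hat G$. Indeed,
$$
G=\begin{pmatrix}-A&0\\-B&A\end{pmatrix},\qquad A=\int_0^x(W-\tilde W)\,ds,\qquad B=\int_0^x(W^2+R-\tilde W^2-\tilde R)\,ds,
$$
and therefore
$$
\mp2iZ\,\hat G_{\mp\pm}=WA+A\tilde W-B\pm i(ZA+A\tilde Z).
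$$
The operator $A\mapsto ZA+A\tilde Z$ is uniformly positive. So the difference of these two relations bounds $A$, and then either of them bounds $B$.
Thus $|\hat G|\le C(|\hat G_{+-}|+|\hat G_{-+}|)$, and $\mathcal G\le C\de\mathcal G$.

Choose first $\eps$ and then $\ell$ so small that $C\de<1$. Then $G=0$ on $(0,\ell)$, which means $W=\tilde W$ and $R=\tilde R$ a.e.\ there.
\end{proof}

\begin{remark}\label{rem:finite}
The only property of the Weyl solution used above is that $M(x,\cdot)$ is a Herglotz function. So Theorem~\ref{thm:uniq} holds on a finite interval $(0,\pi)$,
with the Dirichlet condition at $\pi$ or with any condition $Y^{[1]}(\pi)=\Theta(\rho)Y(\pi)$, where $\Theta$ is a Herglotz function.
This includes the self-adjoint conditions $Y'(\pi)+(i\rho H_1+H_0)Y(\pi)=0$ of \cite{B15} with $H_0\ge0$. The boundary condition is then determined as well.
\end{remark}

\bigskip

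{\large\bf 5. Non-uniqueness for point masses}

\medskip

A string of the form \eqref{Rmass} is self-similar: $\Psi(2x,\la)=\Psi(x,4\la)$. Hence
\begin{equation}\label{scal}
N(4\la)=2N(\la).
\end{equation}
The same is true of the scalar string $r_1=\sum_k2^k\de_{2^k}$. We denote its Weyl solution by $\psi_1$ and put $n_1=-\psi_1'(0,\cdot)$.
The function $\psi_1$ is nonnegative and decreasing in $x$, and $\psi_1(2^{k-1})\ge(1+\la2^{2k-1})\psi_1(2^k)$. So it decays faster than any power of $x$.

Consider first a string made of $n$ masses $v_kv_k^T$, placed at points $x_k>0$. For such a string
$\Psi(x)=I-\la\sum_k\min(x,x_k)v_kv_k^T\Psi(x_k)$, whence
$$
N(\la)=\la V(I+\la\Gamma)^{-1}V^T,\qquad V=(v_1,\dots,v_n),\qquad\Gamma=[\min(x_k,x_l)\,v_k^Tv_l]\ge0 .
$$
Thus $N(\la)=\int\la(\la+s)^{-1}\sigma(ds)$, where $\sigma\ge0$ is a matrix measure on $(0,\infty)$ whose atoms have total rank at most $n$.
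By Lemma~\ref{lem:cont}, limits of such strings have the same representation, up to a polynomial of degree at most one. That polynomial vanishes under \eqref{scal}.
Convergence of strings implies vague convergence of the measures $\sigma$ on $(0,\infty)$.

The {\it rank} of $\sigma$ on an interval is the sum of the ranks of its atoms there, or $\infty$ if its support there is infinite.
On open intervals the rank is lower semicontinuous under vague convergence. A {\it period} is an interval $[s,4s)$.

\begin{lem}\label{lem:count}
For every string \eqref{Rmass}, the rank of $\sigma$ on a period is at most two. For $r_1$, the support of $\sigma$ is $p\,4^\ZZ$ for some $p>0$.
\end{lem}

\begin{proof}
By \eqref{scal}, all periods have the same rank. Suppose that it is at least three. Then the rank is at least three on some open interval $\mathcal I=(s,4s)$.

Keep in \eqref{Rmass} only the terms with $-K_1\le k\le K_2$. By semicontinuity, there is $K_0$ such that the truncated string has rank at least three on $\mathcal I$
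whenever $K_1,K_2\ge K_0$. By scaling, the truncation with $K_1=K_2=K$ has rank at least three on each interval $4^j\mathcal I$ with $|j|\le K-K_0$.
But it consists of only $2(2K+1)$ masses. For large $K$ this is a contradiction.

For $r_1$, the same argument gives at most one atom per period, and $\sigma\ne0$ because $n_1>0$.
\end{proof}

In particular, $N$ is meromorphic in $\mathbb C\setminus\{0\}$ and has only simple poles. We shall use Abel's theorem for elliptic functions in the following form.
{\it If $F\not\equiv0$ is meromorphic in $\mathbb C\setminus\{0\}$ and $F(4\la)=2F(\la)$, then modulo $4^\ZZ$ it has as many zeros as poles,
and the product of the zeros divided by the product of the poles belongs to $2\cdot4^\ZZ$.}

\begin{proof}[Proof of Theorem~\ref{thm:masses}]
1. {\it Choice of test points.} The function $\la n_1'(\la)/n_1(\la)$ is analytic and nonconstant on $(0,\infty)$, because $n_1$ has poles.
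So we can choose $\la_1,\la_2>0$ at which it takes different values and for which $\la_1\la_2\notin2p^2\,4^\ZZ$.
These points are distinct modulo $4^\ZZ$. The function
$$
d(t)=n_1(\la_1)n_1(t\la_2)-n_1(\la_2)n_1(t\la_1)
$$
has a simple zero at $t=1$. Fix $t_-<1<t_+$ so close to $1$ that
\begin{equation}\label{choice}
d(t_-)\,d(t_+)<0,\qquad \la_1\la_2\notin2p^2t^{-1}4^\ZZ\quad\text{for all }t\in[t_-,t_+].
\end{equation}

2. {\it The linearized problem.} For $t\in[t_-,t_+]$ and a large integer $j$, put $\eps=\frac23\,t\,4^{-j}$ and
$r_2=\eps\sum_k2^k\de_{3\cdot2^{k-1}}$. For this scalar string,
$$
\psi_2(x,\la)=\psi_1(2x/3,\,t4^{-j}\la),\qquad n_2(\la)=\tfrac23\,2^{-j}n_1(t\la).
$$
Its equation and the bound $0\le\psi_2\le1$ give
\begin{equation}\label{psi2}
|\psi_2(x,\la)-1+n_2(\la)x|\le C\la\,4^{-j}x^2 .
\end{equation}
For $\eta=1$ and $\eta=3/2$, define
$$
F_\eta(\la)=\la\sum_k2^k\,\psi_1(\eta2^k,\la)\,\psi_2(\eta2^k,\la).
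$$
Integrating $\psi_1''$ and $x\psi_1''$ over the half-line, we find
$$
\la\sum_k2^k\psi_1(2^k)=n_1,\qquad \la\sum_k4^k\psi_1(2^k)=1 .
$$
Moreover, $\psi_1$ is linear between the masses, so $\psi_1(3\cdot2^{k-1})=\frac12\bigl(\psi_1(2^k)+\psi_1(2^{k+1})\bigr)$.
Together with \eqref{psi2}, this gives, for fixed $\la$,
$$
F_1=n_1-n_2+O(4^{-j}),\qquad F_{3/2}=\tfrac34\,n_1-\tfrac{15}{16}\,n_2+O(4^{-j}).
$$
Hence
$$
\Delta(t):=F_1(\la_1)F_{3/2}(\la_2)-F_1(\la_2)F_{3/2}(\la_1)=-\tfrac18\,2^{-j}d(t)+O(4^{-j}).
$$
Fix $j$ so large that $\Delta(t_-)\Delta(t_+)<0$.

3. {\it The coupled string.} In \eqref{Rmass} take
$$
u=(1,\ \de w)^T,\qquad v=(\de/\sqrt\eps,\ \sqrt\eps)^T,\qquad \de>0,\quad|w|\le w_0,\quad t\in[t_-,t_+].
$$
As $\de\to0$, this string tends to $\diag(r_1,r_2)$. Since $R_{11}\ge r_1$, Lemma~\ref{lem:string}(i) bounds the integrand in \eqref{N12} by $\psi_1$.
By Lemma~\ref{lem:cont} and dominated convergence, uniformly in $w$ and $t$,
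$$
f_i(w,t):=\de^{-1}N_{12}(\la_i)\to wF_1(\la_i)+F_{3/2}(\la_i),\qquad i=1,2 .
$$
As $F_1>0$, we can fix $w_0$ so that the limit of $f_1$ is positive for $w=w_0$ and negative for $w=-w_0$.
The function $F_1(\la_1)f_2-F_1(\la_2)f_1$ tends to $\Delta(t)$, which has opposite signs at $t=t_\pm$.
By the Poincar\'e--Miranda theorem, for every small $\de$ there is a point $(w,t)$ at which
$$
N_{12}(\la_1)=N_{12}(\la_2)=0 .
$$

4. {\it Vanishing of $N_{12}$.} Suppose that $N_{12}\not\equiv0$ for these strings along some sequence $\de\to0$. We may assume that $t$ converges to some $t_*$.
Modulo $4^\ZZ$, the function $N_{12}$ has at least two zeros and, by Lemma~\ref{lem:count}, at most two poles.
So it has exactly the zeros $\la_1,\la_2$ and exactly two poles $-s_1,-s_2$, and
$$
\la_1\la_2\in2s_1s_2\,4^\ZZ .
$$
The measure $\sigma$ of the limit string $\diag(r_1,r_2)$ is the direct sum of scalar measures supported on $p\,4^\ZZ$ and $pt_*^{-1}4^\ZZ$.
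It has rank two on a period. By semicontinuity and Lemma~\ref{lem:count}, the points $s_1,s_2$ tend, modulo $4^\ZZ$, to $p$ and $p/t_*$.
This contradicts \eqref{choice}.

Thus $N_{12}\equiv0$ for small $\de$, although $R_{12}\ne0$. Lemma~\ref{lem:string}(iii) completes the proof for $m=2$.
For $m>2$, take the direct sum with any string of size $m-2$.
\end{proof}

\bigskip

{\large\bf 6. Non-uniqueness for positive densities}

\medskip

Put $h=\beta+2$. Let $\mu$ be a real parameter close to $h$, let $\omega=\sqrt{\mu(\mu+1)}$, and let $\mathcal O(x)$ be the rotation of the plane through the angle $\omega\log x$.
We consider the $3\times3$ densities with blocks
\begin{equation}\label{Rdens}
R_{11}=x^\beta\mathcal O(x)\begin{pmatrix}1&0\\0&\eps\end{pmatrix}\mathcal O(x)^T,\qquad
R_{12}=\de\,x^{\beta+i\tau}\mathcal O(x)\begin{pmatrix}w\\1\end{pmatrix},\qquad R_{22}=c^hx^\beta .
\end{equation}
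Here $w\in\mathbb C$ and $\tau\in\mathbb R$. The positive numbers $c$, $\eps$, $\de$ will be chosen small, in this order.
For small $\de$, these densities satisfy the bounds in Theorem~\ref{thm:dens}.

Let $U_a=\diag(\mathcal O(a),a^{-i\tau})$. Then $R(ax)=a^\beta U_aR(x)U_a^\dagger$, and so
$$
N(a^h\la)=a\,U_a^\dagger N(\la)U_a,\qquad a>0 .
$$
Therefore $N_{12}(1)=0$ implies $N_{12}\equiv0$. In the rest of this section $\la=1$.

Let $\phi$ be the Weyl solution of $\phi''=x^\beta\phi$. It decays at least exponentially. It also satisfies $0\le\phi\le1$ and
$\phi(x)=1-\kappa x+O(x^2)$ near zero, with $\kappa>0$. The Weyl solution of $R_{22}$ is $\phi(cx)$.
Let $\psi_\eps$ be the Weyl solution of $R_{11}$, and put
$$
\mathcal M_\eps=\int_0^\infty x^{s-1}\phi(cx)\,\psi_\eps(x)^T\mathcal O(x)\,dx,\qquad s=h-1+i\tau .
$$
Lemma~\ref{lem:string}(i) gives $\|\psi_\eps(x)\|\le\phi(\eps^{1/h}x)$. By \eqref{N12}, Lemma~\ref{lem:cont} and dominated convergence,
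\begin{equation}\label{limits}
\lim_{\de\to0}\de^{-1}N_{12}(1)=\mathcal M_\eps\begin{pmatrix}w\\1\end{pmatrix},\qquad\lim_{\eps\to0}\mathcal M_\eps=\mathcal M_0,
\end{equation}
uniformly for $(w,\mu,\tau)$ in compact sets. For $\eps=0$ the string $R_{11}$ can be solved explicitly.

\begin{lem}\label{lem:mellin}
Put $a(s)=(s-\mu)(s+\mu+1)$, $b(s)=\omega(2s+1)$, and
$$
g_1(s)=h^{2s/h}\,\frac{\prod_\pm\Gamma\bigl(\frac{s\pm i\omega}h\bigr)\Gamma\bigl(\frac{s+1\pm i\omega}h\bigr)}
{\Gamma\bigl(\frac{s-\mu}h+1\bigr)\Gamma\bigl(\frac{s+\mu+1}h+1\bigr)},\qquad
g_2(s)=g_1(s)\cot\frac{\pi(s-\mu)}h,
$$
$$
y_k(x)=\frac1{2\pi i}\int_{\re s=h-1}x^{-s}g_k(s)\begin{pmatrix}a(s)\\b(s)\end{pmatrix}ds,\qquad k=1,2 .
$$
Then $\mathcal O\,(y_1,y_2)=\psi_0K$, where $K$ is an invertible matrix depending continuously on $\mu$. As $x\to\infty$, the function $y_1$ decays faster than any power, and
\begin{equation}\label{y2}
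y_2(x)=C_\mu x^{-\mu}\begin{pmatrix}0\\1\end{pmatrix}+O(x^{-\mu-1}),\qquad C_\mu=-\frac h\pi\,g_1(\mu)b(\mu)\ne0 .
\end{equation}
\end{lem}

\begin{proof}
Substitute $Y=\mathcal Oy$ into $Y''=R_{11}Y$ with $\eps=0$. Since $a(s)=s^2+s-\omega^2$, the equations for the Mellin transform $(f_1,f_2)$ of $y$ are
$$
a(s)f_1(s)+b(s)f_2(s)=f_1(s+h),\qquad a(s)f_2(s)=b(s)f_1(s).
$$
They hold for $(f_1,f_2)=g\cdot(a,b)$ provided that $(a^2+b^2)(s)\,g(s)=a(s+h)\,g(s+h)$.
Both $g_1$ and $g_2$ satisfy this recurrence, because $a^2+b^2=(s^2+\omega^2)((s+1)^2+\omega^2)$.

By Stirling's formula, $g_1$ and $g_2$ decay exponentially in vertical strips. In the half-plane $\re s>0$, the function $g_1$ is analytic, and $g_2$
has only simple poles, at $\mu,\mu+h,\dots$ Since $a(\mu)=0$, the product $ag_2$ is analytic for $0<\re s<\mu+h$.
So in the integral for the first component the contour can be shifted by $h$, and $\mathcal Oy_k$ are indeed solutions.

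Shifting the contour further to the right gives the stated asymptotics, and these may be differentiated.
Thus the two solutions are linearly independent, and their derivatives lie in $L_2(0,\infty)$. The claim follows from Lemma~\ref{lem:weyl}.
\end{proof}

We now parametrize $(\mu,\tau)$ by a point $z$ of the disc $\mathcal D=\{|z-2\pi i|\le1\}$:
$$
\ell=\log(1/c),\qquad \mu=h-\re z/\ell,\qquad\tau=\im z/\ell .
$$
Then $s+1-\mu=z/\ell$. Let $\mathcal A=[a_{jk}]=K^T\mathcal M_0$. The rows of $\mathcal A$ are $\int_0^\infty x^{s-1}\phi(cx)\,y_k^T\,dx$, $k=1,2$.

\begin{lem}\label{lem:det}
As $c\to0$, uniformly in $z\in\mathcal D$, the entry $a_{12}$ is bounded and
$$
a_{11}\to C_1\ne0,\qquad \frac{\det\mathcal A}{c\,\ell}\to C_2\,\frac{e^z-1}z,\qquad C_2\ne0 .
$$
\end{lem}

\begin{proof}
We have $|\phi(cx)-1|\le Ccx$. By Mellin inversion, the first row of $\mathcal A$ is
$$
g_1(s)\,(a(s),b(s))+O(c).
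$$
Hence $a_{11}$ tends to $C_1$, the value of $g_1a$ at $s=h-1$, $\mu=h$. The formulas in Lemma~\ref{lem:mellin} show that $C_1\ne0$.

By \eqref{y2}, the second row is
$$
g_2(s)\,(a(s),b(s))+C_\mu\,(0,1)\int_1^\infty x^{z/\ell-2}\bigl(\phi(cx)-1\bigr)\,dx+O(c).
$$
Split this integral at $x=1/c$. Since $c^{-z/\ell}=e^z$ is bounded, the integral equals
$$
-\kappa c\int_1^{1/c}x^{z/\ell-1}\,dx+O(c)=-\kappa\,c\,\ell\,\frac{e^z-1}z+O(c).
$$
The ratio $g_2(s)/g_1(s)$ is bounded, because $s-\mu\to-1$ and $h\ge2$. Subtract this multiple of the first row from the second.
The second row becomes $-\kappa C_\mu c\,\ell\,z^{-1}(e^z-1)\,(0,1)+O(c)$. The claim follows, with $C_2=-\kappa C_hC_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Fix $c$ so small that $a_{11}\ne0$ on $\mathcal D$ and that $\det\mathcal A$ has winding number one along $\partial\mathcal D$.
This is possible by Lemma~\ref{lem:det}, since $(e^z-1)/z$ has exactly one zero in $\mathcal D$, and that zero is simple.

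Choose $w_0>\max_{\mathcal D}|a_{12}/a_{11}|$. On the set $\{|w|\le w_0\}\times\mathcal D$, consider the map
$(w,z)\mapsto\mathcal M_0\,(w,1)^T$. Multiplication by a continuous invertible complex matrix function of $z$ turns it into
$$
(w,z)\mapsto\bigl(w+a_{12}/a_{11},\ \det\mathcal A\bigr).
$$
So it has no zeros on the boundary, and its Brouwer degree is nonzero.

By \eqref{limits}, the same is true of $(w,z)\mapsto\de^{-1}N_{12}(1)$, if first $\eps$ and then $\de$ are taken small enough.
Hence there are $w$ and $z$ for which $N_{12}(1)=0$, and thus $N_{12}\equiv0$. Since $R_{12}\ne0$, Lemma~\ref{lem:string}(iii) gives two different
$3\times3$ densities with the same Weyl matrix.

For a real example, identify $\mathbb C$ with the space of real rows of length two. Then $(w,1)^T$ becomes a real $2\times2$ matrix, and multiplication by $x^{i\tau}$
becomes multiplication on the right by a rotation matrix. Use this in \eqref{Rdens}, with $R_{22}=c^hx^\beta I_2$.
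The resulting real $4\times4$ density is again self-similar, and $\Psi_{22}\to\phi(cx)I_2$ as $\de\to0$.
Under the same identification, \eqref{limits} is unchanged, so the degree argument applies as before.

For larger $m$, take the direct sum with $x^\beta I$.
\end{proof}

\end{document}
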